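\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\mumax}{\mu_{\max}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}

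\begin{document}

\title{The optimal Clifford bound on $\PP^2$ for every slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coskun, Huizenga and Raha bounded the number of sections of a semistable sheaf on $\PP^2$ in terms of its rank and slope. Apart from a sequence of Fibonacci ratios, their bound is not attained when the fractional part of the slope is below $(\sqrt5-1)/2$.

We find the optimal bound on the number of sections per unit rank for every slope. For each rational $\mu\geq 0$, a finite recursion resembling the Euclidean algorithm produces a rational number $\Phi(\mu)$. We prove that every semistable sheaf of rank $r$ and slope $\mu$ has $h^0\leq r\,\Phi(\mu)$, and that equality holds for some stable bundle of slope $\mu$. The first round of the recursion gives the bound of Coskun, Huizenga and Raha.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
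\tableofcontents

\section{Introduction}

Brill-Noether theory on a curve begins with Clifford's theorem, which limits how many sections a bundle can have. On $\PP^2$, Dr\'ezet and Le Potier \cite{DLP} classified the Chern characters of semistable sheaves, and G\"ottsche and Hirschowitz \cite{GH} computed the cohomology of a general one. Neither result limits the number of sections of a special sheaf.

Coskun, Huizenga and Raha \cite[Theorem 1.1]{CHR} proved that a semistable sheaf $E$ on $\PP^2$ of rank $r$ and slope $\mu\geq0$ satisfies
\begin{equation}\label{eq-CHR}
h^0(E)\leq \beta_{r,\mu}:=r\alpha\left(\mu-\frac{\alpha}{2}+\frac32\right),\qquad \alpha=\lfloor\mu\rfloor+1,
\end{equation}
with equality only for twisted Steiner bundles. These can be semistable only if the fractional part of $\mu$ exceeds $(\sqrt5-1)/2\approx0.618$ or is one of the Fibonacci ratios $0,\frac12,\frac35,\frac8{13},\ldots$. For all other slopes the bound is never attained.

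\subsection{The optimal bound}
Our main theorem replaces \eqref{eq-CHR} by a bound that is attained at every slope.

\begin{theorem}[Theorem \ref{thm-main}]\label{thm-intro}
Let $\mu\geq0$ be rational, and let $\Phi(\mu)$ be the rational number given by Definition \ref{def-Phi}.
\begin{enumerate}
\item Every torsion-free sheaf $E$ on $\PP^2$ of rank $r$ with $\mumax(E)\leq\mu$, and in particular every semistable sheaf of rank $r$ and slope $\mu$, satisfies
$$h^0(E)\leq r\,\Phi(\mu).$$
\item Equality holds for some $\mu$-stable vector bundle of slope $\mu$.
\end{enumerate}
\end{theorem}

\begin{remark}
Gould, Lee and Liu \cite{GLL} gave an earlier bound, quadratic in $c_1(E)$. Xu and Zhuang \cite{XZ} recently proved a bound in all dimensions. On $\PP^2$ it reads $h^0(E)\leq r\binom{\mu+2}{2}$, which is implied by \eqref{eq-CHR}. Wang \cite{Wang} continues the study of the Brill-Noether loci close to $\beta_{r,\mu}$. The function $\Phi$ is the analogue for $\PP^2$ of the Brill-Noether function of a curve (see \cite[\S3]{Vilches}).
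\end{remark}

\subsection{Computing $\Phi(\mu)$}
For an integer $\mu$ we put $\Phi(\mu)=\binom{\mu+2}{2}$. Theorem \ref{thm-intro} is then \cite[Theorem 3.1]{CHR}, with equality for $\OO(\mu)$. From now on, $\mu>0$ is a rational number that is not an integer, and $d=\lfloor\mu\rfloor$.

Let $K$ be the $\QQ$-vector space with basis $\{s_j\}_{j\leq d}$. Define linear functions $r,\theta,h_m$ and a bilinear form $\chi$ on $K$ by
\begin{align*}
r(s_j)&=1, & \theta(s_j)&=j-\mu,\\
h_m(s_j)&=h^0(\OO(j+m)), & \chi(s_j,s_k)&=h^0(\OO(k-j)).
\end{align*}
We order $K$ totally by declaring $v\succ0$ if the first nonzero term of
$$h_0(v),\ h_{-d}(v),\ h_{-d+1}(v),\ h_{-d+2}(v),\ \ldots$$
is positive. Thus we compare values of $h_0$, and the other terms only break ties.

\begin{definition}\label{def-Phi}
Start with the sequence $(e_j)_{j\leq d}=(\ldots,s_{d-1},s_d)$ and repeat the following round.
\begin{enumerate}
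\item For $j<d$ put $v_j=\theta(e_{j+1})e_j-\theta(e_j)e_{j+1}$. If $\theta(e_j)$ and $\theta(e_{j+1})$ have the same sign and $r(v_j)>0$, call $v_j/r(v_j)$ a \emph{candidate}. Let $p=v_i/r(v_i)$ be the largest candidate.
\item Put $n=\chi(e_i,e_{i+1})$, and write $\theta(e_{i+1})/\theta(e_i)=a/b$ with $a,b$ coprime positive integers. If $a^2+b^2-nab\leq1$, stop and set
$$\Phi(\mu)=h_0(p).$$
\item Otherwise, extend $u_0=e_i$, $u_1=e_{i+1}$ in both directions by the rule $u_{t-1}+u_{t+1}=nu_t$. Replace $(e_i,e_{i+1})$ by the pair $(u_t,u_{t+1})$ with $\theta(u_t)<0<\theta(u_{t+1})$.
\end{enumerate}
\end{definition}

We will show that every step makes sense and that the recursion stops. The number $h_0(p)$ is an upper bound for $h^0(E)/r$ in each round, and in the first round it equals $\beta_{r,\mu}/r$. Here are some values.
$$
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccccc}
\mu&\frac14&\frac13&\frac{33}{98}&\frac25&\frac37&\frac{19}{6}\\ \hline
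\beta_{r,\mu}/r&\frac54&\frac43&\frac{131}{98}&\frac75&\frac{10}{7}&\frac{32}{3}\\
\Phi(\mu)&\frac{21}{20}&\frac{10}{9}&\frac{2125}{1911}&\frac65&\frac{17}{14}&\frac{275}{27}
\end{array}
$$

\subsection{Sheaves attaining the bound}
Each $e_j$ is the class of an exceptional object $E_j$ in the derived category of graded modules over the coordinate ring of $\PP^2$. When the recursion stops, the cone of a general map $E_i^a\to E_{i+1}^b$ is, up to shift, the module of sections of a sheaf attaining the bound. In the absence of ties, every such sheaf comes from a map $E_i^{ka}\to E_{i+1}^{kb}$ (Proposition \ref{prop-equality}). If the recursion stops in the first round, we recover the twisted Steiner bundles.

The extremal sheaves can have $h^1\neq0$. For instance, a semistable sheaf of slope $\frac13$ has $\chi(E)=r+\chi(E,\OO)\leq r$, whereas $\Phi(\frac13)=\frac{10}9$. So the optimal bound is in general larger than the maximal Euler characteristic allowed by \cite{DLP}.

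\begin{remark}
Taking direct sums shows that the maximum of $h^0$ over $\mu$-semistable sheaves of slope $\mu$ and rank $r$ equals $r\Phi(\mu)$ for all sufficiently divisible $r$. For the other $r$ with $r\mu\in\mathbb Z$, it is within a constant depending on $\mu$ of $r\Phi(\mu)$. We do not determine it exactly in these ranks. The natural guess $\lfloor r\Phi(\mu)\rfloor$ is false (Proposition \ref{prop-floor}).
\end{remark}

\begin{remark}
Several ideas in the proof come from earlier work. The recursion is modeled on the algorithm of Derksen and Weyman \cite{DW} for quivers, which also treats one Kronecker subquiver at a time. Walter \cite{Walter} proposed using exceptional objects and mutations to study sheaves on $\PP^2$ with a given Hilbert function. Tilted hearts are used to bound sections in \cite{FL}, and Kronecker modules are used to prove stability of bundles in \cite{Drezet,CHS}. The main new difficulty is that the category of graded modules has homological dimension three, so the theory of quivers does not apply to it.
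\end{remark}

\subsection*{Organization of the paper}
In \S\ref{sec-prelim} we fix notation for graded modules and exceptional collections. In \S\ref{sec-sweeps} we control the morphisms between the objects that the recursion can produce. In \S\ref{sec-bound} we show how an exceptional collection bounds $h^0(E)$. In \S\ref{sec-sharp} we prove Theorem \ref{thm-intro}, and \S\ref{sec-examples} contains examples.

\section{Preliminaries}\label{sec-prelim}

This section sets up the category in which the recursion takes place. We work over $\CC$. See \cite{HL} for stability of sheaves and \cite{Bondal} for exceptional collections.

\subsection{Graded modules}
Let $S=\CC[x_0,x_1,x_2]$, with irrelevant ideal $\fm$. Let $\cA$ be the category of finitely generated graded $S$-modules that vanish in degrees less than $-d$, and let $\cD=D^b(\cA)$. The modules $(S(j))_{j\leq d}$ are projective and form a full exceptional collection in $\cD$. We identify $K_0(\cD)\otimes\QQ$ with $K$ by $[S(j)]=s_j$. Then $\chi$ is the Euler form of $\cD$, and a module $M$ with associated sheaf $\widetilde M$ has
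$$h_m(M)=\dim M_m,\qquad \theta(M)=c_1(\widetilde M)-\mu\,r(\widetilde M).$$
In particular, $[M]\succ0$ for every nonzero module $M$.

If $E$ is a torsion-free sheaf with $\mumax(E)\leq\mu$, then $\Gamma_*E=\bigoplus_mH^0(E(m))$ lies in $\cA$. It has depth at least $2$, hence projective dimension at most $1$.

\subsection{A tilted heart}
Let $\cF\subset\cA$ consist of the torsion-free modules $M$ with $\mumax(\widetilde M)\leq\mu$. Let $\cT$ consist of the modules $M$ such that all Harder-Narasimhan slopes of $\widetilde M/\text{torsion}$ exceed $\mu$. Then $(\cT,\cF)$ is a torsion pair, so by \cite{HRS}
$$\cB=\{Z\in\cD: H^{-1}(Z)\in\cF,\ H^0(Z)\in\cT,\ H^m(Z)=0\text{ for }m\neq-1,0\}$$
is the heart of a bounded t-structure. Every $Z\in\cB$ has $\theta(Z)\geq0$. If $\theta(Z)=0$, then $H^0(Z)$ has rank zero and $\theta(H^{-1}(Z))=0$, so $r(Z)\leq0$.

For $Z\in\cB$ the local cohomology $\HH^m_\fm(Z)$ vanishes for $m<0$. We say that $Z$ has \emph{positive depth} if also $\HH^0_\fm(Z)=0$.

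\begin{lemma}\label{lem-depth}
Let $Z\in\cB$.
\begin{enumerate}
\item There is an exact sequence $0\to W\to Z\to Z'\to0$ in $\cB$, where $W$ is a module of finite length and $Z'$ has positive depth.
\item If $Z$ has positive depth, then so do its subobjects in $\cB$, and its minimal free resolution lies in degrees $-2,-1,0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $M=H^{-1}(Z)$ and $W=\HH^0_\fm(Z)$. The exact sequence
$$0\to\Gamma_*\widetilde M/M\to W\to H^0_\fm(H^0(Z))$$
shows that $W$ has finite length and lies in $\cA$. The cone $Z'$ of the natural map $W\to Z$ has $\HH^m_\fm(Z')=0$ for $m\leq0$. Its cohomology modules define the same sheaves as those of $Z$, and $H^{-1}(Z')$ has no nonzero submodule of finite length. Hence $Z'\in\cB$.

(2) The functor $\HH^0_\fm$ is left exact on $\cB$. By self-duality of the Koszul complex, $\Tor^S_m(\CC,Z)\cong\Ext_S^{3-m}(\CC,Z)$ as ungraded spaces, and this vanishes for $m\geq3$.
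\end{proof}

\subsection{Exceptional collections}
Let $(A_j)_{j\leq d}$ be obtained from $(S(j))_{j\leq d}$ by shifts and finitely many mutations, so that $\Ext^*(A_k,A_j)=0$ for $k>j$. Every $Z\in\cD$ fits in functorial triangles
\begin{equation}\label{eq-triangle}
Z_{>j}\to Z\to Z_{\leq j},\qquad Z_{>j}\in\langle A_k:k>j\rangle,\quad Z_{\leq j}\in\langle A_k:k\leq j\rangle.
\end{equation}
The cone $Z_j$ of $Z_{>j}\to Z_{>j-1}$ is a direct sum of shifts of $A_j$, and it vanishes for $j\ll0$. All three of $Z_{>j}$, $Z_{\leq j}$ and $Z_j$ are exact functors of $Z$.

\subsection{Kronecker pairs}
Let $(U_0,U_1)$ be an exceptional pair such that $\Ext^*(U_0,U_1)$ is concentrated in degree zero and has dimension $n\geq3$. A map $f:U_0^a\to U_1^b$ with $a,b>0$ is a representation of the Kronecker quiver with $n$ arrows. It is \emph{stable} if $b'/b>a'/a$ for every proper nonzero subrepresentation $U_0^{a'}\to U_1^{b'}$. We use the following standard facts (see \cite{Kac,King,Drezet}).
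\begin{enumerate}[label=(K\arabic*)]
\item If $a,b$ are coprime and $a^2+b^2-nab\leq1$, then a general $f$ is stable.
\item For a hyperplane $G\subset\Hom(U_0,U_1)$, the natural maps $G\otimes U_0\to U_1$ and $U_0\to G^*\otimes U_1$ are stable.
\item Iterated mutation gives pairs $(U_t,U_{t+1})$ of the same kind for all $t\in\mathbb Z$, with triangles $U_{t-1}\to U_t^n\to U_{t+1}$. The objects $U_t$ for $t\geq2$, and $U_t[1]$ for $t\leq-1$, are cones of stable maps $U_0^a\to U_1^b$.
\end{enumerate}

\section{Sweeps}\label{sec-sweeps}

Mutations of a strong exceptional collection need not be strong. In this section we single out sequences of mutations that do preserve strongness. The arguments are linear algebra and do not involve stability.

A \emph{chain} is a sequence $(\ldots,E_{d-1},E_d,\Omega)$, where $(E_j)$ is a full exceptional collection in $\cD$ and $\Omega=(S/\fm)(d)^{\oplus3}$, together with a member $P\neq\Omega$ called the \emph{pivot}. The module $\Omega$ is an end marker and is never mutated. We write $x<y$ if the member $x$ precedes the member $y$, and we put $H(x,y)=\Hom(x,y)$. The \emph{left wing} is $\{x\leq P\}$ and the \emph{right wing} is $\{x\geq P\}$.

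\begin{definition}
Choose a member $L<P$. Throughout this section the letters $a,b,c$ denote members with
$$a<L\leq b<P<c.$$
Let $\hat b=\cone(b\to H(b,P)^*\otimes P)$ be the mutation of $b$ through $P$. The \emph{left sweep} to $L$ replaces the chain $(\{a\},\{b\},P,\{c\})$ by $(\{a\},P,\{\hat b\},\{c\})$. The new pivot is $N=\hat L$, and its neighbor $P$ is called the \emph{previous pivot}. A \emph{right sweep}, to a member $L$ with $P<L<\Omega$, is the same operation in the opposite category.

A chain is \emph{reachable} if finitely many sweeps produce it from the \emph{initial chain} $(\ldots,S(d-1),S(d),\Omega)$ with pivot $S(d)$.
\end{definition}

\subsection{Strongness}
Call a subspace \emph{wide} if it has codimension at most one. A map \emph{annihilates} a space of maps if its composition with each of them is zero. Only (C0) below is needed in later sections. The other properties make the induction work.

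\begin{proposition}\label{prop-strong}
A reachable chain has the following properties.
\begin{enumerate}[label=\textup{(C\arabic*)},start=0]
\item If $x<y$, then $\Ext^m(x,y)=0$ for $m\neq0$. If $x<y$ lie in a wing, then $\dim H(x,y)\geq3$.
\item If $x<y<z$ lie in a wing, then no nonzero element of one of the spaces $H(x,y)$, $H(y,z)$ annihilates a wide subspace of the other.
\item Let $w<x<y<z$ lie in a wing, and let $G\subset H(w,x)$ and $F\subset H(y,z)$ be wide. Suppose that linear maps $\phi:G\to H(w,y)$ and $\psi:F\to H(x,z)$ satisfy $f\phi(g)=\psi(f)g$ for all $f\in F$ and $g\in G$. Then there is $h\in H(x,y)$ with $\phi(g)=hg$ and $\psi(f)=fh$ for all $f,g$.
\item If $x<P<y$ and $0\neq\omega\in H(x,y)^*$, then the bilinear form $\omega(fg)$ on $H(P,y)\times H(x,P)$ has rank at least $2$.
\item If $w<x<P<y<z$, then no nonzero element of $H(x,y)$ annihilates both a wide subspace of $H(w,x)$ and a wide subspace of $H(y,z)$.
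\end{enumerate}
\end{proposition}

\begin{proof}
Given (C1), either conclusion in (C2) implies the other.

In the initial chain (C0) is clear and (C1) holds because $S$ is a domain. Properties (C3) and (C4) are vacuous since $H(S(j),\Omega)=0$ for $j<d$. In (C2), the rational function $\phi(g)/g=\psi(f)/f$ does not depend on $f$ or $g$. A wide space of ternary forms of positive degree has no common factor, so this function is a polynomial.

The list of properties is self-dual, so it suffices to show that a left sweep preserves it.

\emph{Step 1: The new morphism spaces.} By (C1) the map $H(a,b)\to H(b,P)^*\otimes H(a,P)$ is injective. By (C3) the map $H(P,c)\otimes H(b,P)\to H(b,c)$ is surjective. Hence the vanishing in (C0) persists, and
\begin{align*}
H(\hat b_1,\hat b_2)&=H(b_1,b_2),\\
H(P,\hat b)&=H(b,P)^*,\\
H(a,\hat b)&=\big(H(b,P)^*\otimes H(a,P)\big)/H(a,b),\\
H(\hat b,c)&=\ker\big(H(P,c)\otimes H(b,P)\to H(b,c)\big).
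\end{align*}
The composition of $\eta\in H(P,\hat b)$ with $g\in H(\hat b,\hat b_2)$ is the functional $u\mapsto\eta(ug)$. Its composition with $f\in H(\hat b,c)$ is the contraction of $f$ with $\eta$. We record three facts.
\begin{enumerate}[label=(\roman*)]
\item If $\eta\in H(P,\hat b)$ and $g\in H(a,P)$ are nonzero, then $\eta g\neq0$. Indeed, by (C1) the nonzero elements of $H(a,b)$ are tensors of rank at least $2$.
\item Contraction with a nonzero $\eta\in H(b,P)^*$ maps $H(\hat b,c)$ onto $H(P,c)$, and contraction with a nonzero $\zeta\in H(P,c)^*$ maps it onto $H(b,P)$. Indeed, by (C3) the functional $\zeta\otimes\eta$ does not vanish on $H(\hat b,c)$.
\item If $x<y\leq P$ in the new chain and $h\in H(y,\hat b)$ annihilates a wide subspace $G\subset H(x,y)$, then $h=0$. For $y=P$ this follows from (i). Otherwise lift $h$ to a linear map $\psi:H(b,P)\to H(y,P)$. The hypothesis says that $\psi(f)g=f\phi(g)$ for a linear map $\phi:G\to H(x,b)$. By (C2), $\psi$ comes from $H(y,b)$, so $h=0$.
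\end{enumerate}
The dimension bound in (C0) follows from (i) and (ii).

\emph{Step 2: The new left wing.} Only tuples ending in $z=N$ are new. Fact (iii) gives one half of (C1). For the other half, put $\Psi(t)=H(x,t)$. For (C2), put $\Psi(t)=\coker(H(x,t)\to G^*\otimes H(w,t))$. In both cases we must show that a nonzero $u\in\Psi(y)$ is not annihilated by a wide subspace of $H(y,N)$.

There is $f\in H(y,P)$ with $fu\neq0$: use (C1) or (C2) in the old chain, or take the identity if $y=P$. Moreover,
$$\Psi(N)=\coker\big(\Psi(L)\to H(L,P)^*\otimes\Psi(P)\big),$$
and by the old (C1) or (C2) the nonzero elements of $\Psi(L)$ map to tensors of rank at least $2$. So $\eta\mapsto\eta fu$ is injective on $H(P,N)$, and $H(y,N)u$ has dimension at least $3$.

\emph{Step 3: The new right wing.} Only tuples containing both some $\hat b$ and some $c$ are new. Suppose first that there is exactly one $c$. The contractions $H(\hat b,c)\to H(b,P)$ with nonzero $\zeta\in H(P,c)^*$ commute with composition and are jointly injective. By (ii) they carry wide subspaces onto wide subspaces. So (C1) for $(\hat b_1,\hat b_2,c)$ follows from (C1) for $(b_1,b_2,P)$. Likewise the conclusion $\phi(g)=hg$ of (C2) for $(\hat b_1,\hat b_2,\hat b_3,c)$ follows from (C2) for $(b_1,b_2,b_3,P)$. If there is exactly one $\hat b$, we contract with $\eta\in H(b,P)^*$ and use $(P,c_1,c_2)$ and $(P,c_1,c_2,c_3)$ in the same way.

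It remains to prove (C2) for $(\hat b_1,\hat b_2,c_1,c_2)$. By (C1) we have inclusions
\begin{align*}
U=H(P,c_1)&\subset U'=F^*\otimes H(P,c_2),\\
V=H(b_2,P)&\subset V'=G^*\otimes H(b_1,P).
\end{align*}
The hypothesis says that $\phi\in U\otimes V'$ and $\psi\in U'\otimes V$ are the same element $h$ of $U'\otimes V'$. Thus $h\in U\otimes V$. Since $\phi$ and $\psi$ take values in $H(\hat b_1,c_1)$ and $H(\hat b_2,c_2)$, the image of $h$ in $H(b_2,c_1)$ annihilates both $G$ and $F$. It vanishes by (C4), so $h\in H(\hat b_2,c_1)$.

\emph{Step 4: Maps across the new pivot.} Let $x<N<y$ and $0\neq\omega\in H(x,y)^*$. By Step 1 and the old (C3), $H(x,y)$ is spanned by maps that factor through $P$. So in proving (C3) we may assume $x=P$. If $y=\hat b$, then $\omega\in H(b,P)$ and the form is $(g,\eta)\mapsto\eta(\omega g)$. It has rank at least $2$ by (C1) for $(L,b,P)$. If $y=c$, the form has rank $\dim H(L,P)$ by (ii).

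Finally, consider (C4). If $y=\hat b$, it follows from (iii). If $y=c$, it follows from the old (C1) when $x=P$, and from the old (C4) when $x\neq P$.
\end{proof}

\subsection{Relations}
The commutativity relations of $S$ survive sweeps in the following weak form.

\begin{proposition}\label{prop-relations}
In a reachable chain one can choose nonzero linear forms $\epsilon$ on the spaces $H(x,y)$, for $x<y$ in a wing, such that $\epsilon(fg)=\epsilon(f)\epsilon(g)$ within each wing and the hyperplanes $I(x,y)=\ker\epsilon$ have the following properties.
\begin{enumerate}[label=\textup{(R\arabic*)}]
\item Suppose $x<y<z$ lie in a wing and do not include both the pivot and the previous pivot. Then some nonzero tensor in $I(y,z)\otimes I(x,y)$ composes to zero.
\item Suppose $w<x<y<z$ and $P\in\{x,y\}$. Then some nonzero tensor in $I(y,z)\otimes H(x,y)\otimes I(w,x)$ becomes zero both on composing its first two factors and on composing its last two.
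\end{enumerate}
\end{proposition}

\begin{proof}
Call the tensors in (R1) and (R2) \emph{relations}. In the initial chain, let $\epsilon$ be evaluation at $(1,0,0)$ on the left wing and any nonzero form on $H(P,\Omega)$. The tensors
$$x_1x_0^j\otimes x_2x_0^k-x_2x_0^j\otimes x_1x_0^k$$
give (R1). Tensoring them with a nonzero element of $I(P,\Omega)$ gives (R2). By duality it again suffices to treat a left sweep. The old (R1) applies to all triples $(a_1,a_2,P)$, since no $a$ is adjacent to $P$ in the old chain.

\emph{Step 1: The new forms.} Keep $\epsilon$ on the members up to $P$, on the $\hat b$, and on the $c$. On $H(\hat b,c)$ use $\epsilon\otimes\epsilon$, which is nonzero by (ii). Choose $0\neq\xi\in I(L,P)$, and put $\epsilon(\eta)=\eta(\xi)$ and $\epsilon(\eta g)=\eta(\xi)\epsilon(g)$ for $\eta\in H(P,N)$ and $g\in H(a,P)$. This is well defined on $H(a,N)$ because $\epsilon(\xi)=0$. The new forms are multiplicative.

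Let $\eta_0\in H(P,N)=H(L,P)^*$ be the old form $\epsilon$. Then $\eta_0\in I(P,N)$. For $y>N$ put $J(y)=\{f\in H(N,y):f\eta_0=0\}$. We have
$$J(\hat b)=I(N,\hat b),\qquad J(c)=H(N,c)\cap\big(H(P,c)\otimes I(L,P)\big)\subset I(N,c).$$
These spaces are nonzero. Indeed, if $J(c)=0$, then (ii) would give a space of square matrices of dimension at least $3$ whose nonzero members are all invertible, which is impossible over $\CC$.

\emph{Step 2: Property (R1).} For $(a_1,a_2,N)$, compose a relation for $(a_1,a_2,P)$ with $\eta_0$. The result is nonzero by (i). The triples $(a,P,N)$ are exempt. A relation for $(b_1,b_2,P,c)$ is a relation for $(\hat b_1,\hat b_2,c)$, and a relation for $(b,P,c_1,c_2)$ is a relation for $(\hat b,c_1,c_2)$. The remaining triples are old. The relation obtained in this way for a triple $(N,y,z)$ lies in $I(y,z)\otimes J(y)$.

\emph{Step 3: Property (R2).} For $(w,N,y,z)$, take $\rho\otimes\eta_0g$, where $\rho$ is the relation just found for $(N,y,z)$ and $0\neq g\in H(w,P)$. Here $w=P$ is allowed. For $(a_1,a_2,N,z)$, take $f\otimes\eta_0\rho$, where $0\neq f\in J(z)$ and $\rho$ is a relation for $(a_1,a_2,P)$.

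The last case is $(a,P,N,z)$. Start from a relation for $(a,L,b)$ if $z=\hat b$, and from a relation for $(a,L,P,c)$ if $z=c$. Either one is a nonzero element of $I(N,z)\otimes I(a,L)$. Apply the injection
$$I(a,L)\hookrightarrow H(L,P)^*\otimes I(a,P)=H(P,N)\otimes I(a,P)$$
to its second factor. Composing the last two factors of the result gives zero by the formula for $H(a,N)$. Composing the first two gives the image in $H(P,z)\otimes H(a,P)$ of the original relation composed at $L$, which is zero.
\end{proof}

\section{Bounding sections}\label{sec-bound}

In this section we show that a suitable exceptional collection in $\cB$ bounds the sections of every sheaf with $\mumax\leq\mu$.

\begin{definition}
A full exceptional collection $(A_j)_{j\leq d}$ as in \S\ref{sec-prelim}, with $A_j=S(j)[1]$ for $j\ll0$, is \emph{admissible} if
\begin{enumerate}
\item each $A_j$ lies in $\cB$, has positive depth, and has $\theta(A_j)>0$;
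\item each $S(m)[1]$, $m\leq d$, is an iterated extension of the $A_j$.
\end{enumerate}
For $y\in K$ we put
$$\sigma_j(y)=\frac{[A_j]-r(A_j)\,y}{\theta(A_j)}\in K.$$
\end{definition}

The collection $(S(j)[1])_{j\leq d}$ is admissible. Since $[Z_j]$ is a multiple of $[A_j]$, every $Z\in\cD$ satisfies
\begin{equation}\label{eq-expand}
[Z]-r(Z)\,y=\sum_j\theta(Z_j)\,\sigma_j(y).
\end{equation}

\begin{lemma}\label{lem-amplitude}
Let $(A_j)$ be admissible, and take cohomology with respect to $\cB$.
\begin{enumerate}
\item If $Z\in\cB$ has positive depth, then $Z_j$, $Z_{>j}$ and $Z_{\leq j}$ have cohomology only in degrees $[-1,1]$, $[0,1]$ and $[-1,0]$, respectively.
\item If $Z=M[1]$, where $M\in\cF$ has projective dimension at most $1$, then $Z_{>j}\in\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
By admissibility, the functor $Z\mapsto Z_j$ sends $S(m)[1]$ into $\cB$. Together with Lemma \ref{lem-depth} (2), this shows that $Z_j$ has cohomology in degrees $[-1,1]$. The same follows for $Z_{>j}$ and $Z_{\leq j}$. The long exact sequence of \eqref{eq-triangle} then rules out degree $-1$ for $Z_{>j}$ and degree $1$ for $Z_{\leq j}$. In (2) the resolution of $Z$ has no term in degree $0$, so degree $1$ does not occur at all.
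\end{proof}

\begin{proposition}\label{prop-bound}
Let $(A_j)$ be admissible. Suppose $y\in K$ has $h_0(y)>0$ and $\sigma_j(y)\preceq\sigma_{j+1}(y)$ for all $j<d$. Then every torsion-free sheaf $E$ of rank $r$ with $\mumax(E)\leq\mu$ satisfies $[\Gamma_*E]\preceq ry$. In particular, $h^0(E)\leq r\,h_0(y)$.
\end{proposition}

\begin{proof}
Let $Z=\Gamma_*E[1]$. Summing \eqref{eq-expand} by parts gives, for $m\ll0$,
\begin{equation}\label{eq-abel}
ry-[\Gamma_*E]=\theta(Z)\,\sigma_m(y)+\sum_{m\leq j<d}\theta(Z_{>j})\big(\sigma_{j+1}(y)-\sigma_j(y)\big).
\end{equation}
We have $h_0(\sigma_m(y))=h_0(y)/(\mu-m)>0$. By Lemma \ref{lem-amplitude} (2) the objects $Z$ and $Z_{>j}$ lie in $\cB$, so every term on the right is nonnegative.
\end{proof}

\section{Sharpness}\label{sec-sharp}

In this section we show that the recursion passes through admissible collections, and that the last bound it produces is attained.

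\subsection{Stable maps}
The next result plays the role of the Happel-Ringel lemma \cite[Lemma 4.1]{HR} for hereditary categories.

\begin{proposition}\label{prop-HR}
Let $(A_j)$ be admissible and let $p\in K$. Suppose that the sequence $\sigma_j=\sigma_j(p)$ is nondecreasing, that $\sigma_i=\sigma_{i+1}$, and that $\Ext^*(A_i,A_{i+1})$ is concentrated in degree zero. Then every stable map $f:A_i^a\to A_{i+1}^b$ is injective or surjective in $\cB$, and its kernel and cokernel have positive depth.
\end{proposition}

\begin{proof}
Put $\lambda(Z)=[Z]-r(Z)p-\theta(Z)\sigma_i$. This vanishes on $A_i$ and $A_{i+1}$, and $\lambda(W)=[W]$ for a module $W$ of finite length. By \eqref{eq-expand},
\begin{equation}\label{eq-lambda}
\lambda(Y)=-\sum_{j<i}\theta(Y_{\leq j})(\sigma_{j+1}-\sigma_j)+\sum_{i<j<d}\theta(Y_{>j})(\sigma_{j+1}-\sigma_j).
\end{equation}

\emph{Step 1: If $Y$ is a subobject of $A_i^a$ or of $A_{i+1}^b$ and the quotient $Q$ has positive depth, then $\lambda(Y)\preceq0$.} Lemma \ref{lem-amplitude} (1) applies to both $Y$ and $Q$. For $j<i$ we have $Y_{\leq j}\cong Q_{\leq j}[-1]$, and comparing degrees gives $Y_{\leq j}\in\cB$. For $j>i$ we have $Y_{>j}[1]\cong Q_{>j}$, and comparing degrees gives $Y_{>j}[1]\in\cB$. Now use \eqref{eq-lambda}.

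\emph{Step 2: The cokernel of $f$ has positive depth.} The kernel and the image $Y$ of $f$ have positive depth by Lemma \ref{lem-depth} (2). Step 1 gives $\lambda(Y)=-\lambda(\ker f)\succeq0$. Let $W\subset\coker f$ be as in Lemma \ref{lem-depth} (1). Applying Step 1 to the preimage of $W$ in $A_{i+1}^b$ gives $\lambda(Y)+[W]\preceq0$. Hence $W=0$.

\emph{Step 3: We have $Y\cong A_i^{a'}\oplus A_{i+1}^{b'}$.} Apply the functor $Z\mapsto Z_j$ to
$$0\to\ker f\to A_i^a\to Y\to0,\qquad 0\to Y\to A_{i+1}^b\to\coker f\to0.$$
By Lemma \ref{lem-amplitude} (1), the first sequence shows that $Y_j$ has no cohomology in degree $1$, and the second that it has none in degree $-1$. So $Y$ is filtered in $\cB$ by the $Y_j$, each a sum of copies of $A_j$. If $j$ is the smallest index with $Y_j\neq0$, then $A_j$ is a quotient of $A_i^a$, so $j\geq i$. If $j$ is the largest, then $A_j$ is a subobject of $A_{i+1}^b$, so $j\leq i+1$. The filtration splits because $\Ext^1(A_i,A_{i+1})=0$.

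\emph{Step 4: Conclusion.} The kernel $A_i^{a-a'}$ of the surjection $A_i^a\to Y\to A_i^{a'}$ maps into $A_{i+1}^{b'}$. This is a subrepresentation of $f$. If it were proper and nonzero, stability would give $a'/a+b'/b>1$, and so
$$\theta(Y)=a'\theta(A_i)+b'\theta(A_{i+1})>\min\{a\,\theta(A_i),\,b\,\theta(A_{i+1})\}.$$
This is impossible since $\theta\geq0$ on $\cB$. Thus $(a',b')$ is $(a,0)$ or $(0,b)$.
\end{proof}

\subsection{The recursion}
Call an object \emph{negative} or \emph{positive} according to the sign of $\theta$. By convention, $\Omega\in\cB$ counts as positive.

\begin{proposition}\label{prop-recursion}
The recursion of Definition \ref{def-Phi} is well defined and stops. In each round the following hold.
\begin{enumerate}
\item The $e_j$ are the classes of the members $E_j$ of a reachable chain. Each member is negative or positive, and the negative ones come first. After the first round, the last negative and first positive members are the pivot and the previous pivot, in some order.
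\item Put $A_j=E_j[1]$ if $E_j$ is negative and $A_j=E_j$ if $E_j$ is positive. Then $(A_j)$ is admissible.
\item There is a largest candidate $p=v_i/r(v_i)$, and $h_0(p)\geq1$. We have $\sigma_j(p)\preceq\sigma_{j+1}(p)$ for all $j$, with equality exactly when $j=i$.
\end{enumerate}
\end{proposition}

\begin{proof}
A direct computation gives
\begin{equation}\label{eq-diff}
\sigma_{j+1}(y)-\sigma_j(y)=\frac{r(v_j)\,y-v_j}{\theta(e_j)\,\theta(e_{j+1})}.
\end{equation}
The $v_j$ are linearly independent, so the candidates are distinct. All but finitely many of them have $h_0=0$. In the first round $r(v_j)=1$ for all $j$ and
$$h_0(v_{d-1})=\binom{d+2}2+(\mu-d)(d+1)\geq1,$$
so (1)--(3) hold.

Now assume that (1)--(3) hold in a round that does not stop. Members of the same sign lie in one wing. By (C0), Proposition \ref{prop-HR} applies and $n=\dim\Hom(A_i,A_{i+1})\geq3$. Moreover, (R1) applies to any three members of the same sign.

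\emph{Step 1: The pair $(E_i,E_{i+1})$ is next to the change of sign.} Since $a^2+b^2-nab>0$, either $a>(n-1)b$ or $b>(n-1)a$. Let $G=I(E_i,E_{i+1})$, and recall that $a/b=\theta(A_{i+1})/\theta(A_i)$.

If $a>(n-1)b$, the stable map $G\otimes A_i\to A_{i+1}$ of (K2) cannot be surjective, because its source has smaller $\theta$ than its target. So it is injective in $\cB$. If $E_{i-1}$ had the same sign as $E_i$, then (R1) would give a nonzero map from $A_{i-1}$ to its kernel. Hence $E_i$ is the first positive member.

If $b>(n-1)a$, then $A_i\to G^*\otimes A_{i+1}$ is surjective in $\cB$ for the same reason. If the member following $E_{i+1}$ had the same sign, then (R1) would give a nonzero map from its cokernel to an object of $\cB$. Hence $E_{i+1}$ is the last negative member.

In both cases $\theta(e_i)<\theta(e_{i+1})$.

\emph{Step 2: Property (1) persists.} Let $\tau>1$ satisfy $\tau+\tau^{-1}=n$. Then $\theta(u_t)=C\tau^t+C'\tau^{-t}$, and $a^2+b^2-nab>0$ means that $CC'<0$. So $\theta(u_t)$ increases from $-\infty$ to $+\infty$. After rescaling, this is a sequence of integers in which consecutive terms $x,x'$ are coprime and satisfy $x^2+x'^2-nxx'=a^2+b^2-nab>1$. Hence no term vanishes, and there is a unique $t$ with $\theta(u_t)<0<\theta(u_{t+1})$. The new pair of classes is represented by the mutation $(U_t,U_{t+1})$ of $(U_0,U_1)=(E_i,E_{i+1})$. By Step 1 the negative members still come first.

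Suppose that $E_{i+1}$ is the last negative member, so $t\geq1$. If $E_{i+1}$ is the pivot, the mutation to $(U_1,U_2)$ is a left sweep. If it is the previous pivot, the most recent sweep was a left sweep, and the mutation prolongs that sweep by one member. Each further mutation is a new left sweep past one member. At the end $U_{t+1}$ is the pivot and $U_t$ is the previous pivot. If $E_i$ is the first positive member, then $t\leq-1$ and the same argument applies with right sweeps.

\emph{Step 3: Property (2) persists.} By (K3) and Proposition \ref{prop-HR}, for each $s$ either $U_s$ or $U_s[1]$ is an object of $\cB$ of positive depth, provided $s$ lies between $\min(t,0)$ and $\max(t+1,1)$. The sign of $\theta$ decides which one. So $U_t[1]$ and $U_{t+1}$ are such objects. By (K3) for the pair $(U_t,U_{t+1})$, the old $A_i$ and $A_{i+1}$ are cones of maps $U_t^{k}\to U_{t+1}^{l}$. They are therefore extensions of sums of the new objects, and the new collection is admissible.

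\emph{Step 4: Property (3) persists.} By linearity $u_s-r(u_s)p=\theta(u_s)\sigma_i(p)$ for all $s$, so the mutation does not change the sequence $\sigma_j(p)$. It does not change $v_i$ either, but it makes the denominator in \eqref{eq-diff} negative for $j=i$. For $j\neq i$ the new denominator is positive, and so $r(v_j)p\succ v_j$. It follows from \eqref{eq-diff} that every new candidate is $\prec p$. It also follows that if $y\prec p$, then $\sigma_j(y)\prec\sigma_{j+1}(y)$ for each $j$ that does not give a new candidate.

Suppose all new candidates have $h_0<1$. Choose $y$ with $0<h_0(y)<1$ that exceeds all of them. Then $y\prec p$, and Proposition \ref{prop-bound} for $E=\OO$ gives $1\leq h_0(y)$, a contradiction. So there is a largest new candidate, it has $h_0\geq1$, and \eqref{eq-diff} gives (3).

\emph{Step 5: The recursion stops.} Let $q$ be the denominator of $\mu$, so that $\theta(A_j)\in\frac1q\mathbb Z_{>0}$. By Step 3 each round replaces $A_i,A_{i+1}$ by objects of which they are extensions, and at least one of these extensions has several factors. So $\theta(A_i)+\theta(A_{i+1})$ strictly decreases, and it suffices to bound $i$ from below.

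Consider a round that does not stop and in which $i<0$ is smaller than in all earlier rounds. Then $A_i=S(i)[1]$, and Step 1 gives
$$\mu-i=\theta(A_i)>(n-1)\,\theta(A_{i+1})\geq(n-1)/q.$$
Let $M=H^{-1}(A_{i+1})$, a torsion-free module. Since $h_0(v_i)=(\mu-i)h_0(e_{i+1})$ is positive, $M_0\neq0$. Hence $n=\dim M_{-i}\geq\binom{2-i}{2}$. The two inequalities bound $-i$.
\end{proof}

\subsection{The extremal sheaves}
From now on, $p$, $i$, $a$, $b$ and $(A_j)$ refer to the last round.

\begin{theorem}\label{thm-main}
Every torsion-free sheaf $E$ of rank $r$ with $\mumax(E)\leq\mu$ has $h^0(E)\leq r\,\Phi(\mu)$. The cone of any stable map $A_i^a\to A_{i+1}^b$ is $\Gamma_*E[1]$ for a $\mu$-semistable sheaf $E$ of slope $\mu$ that attains this bound. The bound is also attained by a $\mu$-stable bundle of slope $\mu$.
\end{theorem}

\begin{proof}
Propositions \ref{prop-recursion} and \ref{prop-bound} give $[\Gamma_*E]\preceq rp$, and hence the bound.

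A stable map $f:A_i^a\to A_{i+1}^b$ exists by (K1). The class of its cone is a negative multiple of $v_i$, say $-mp$ with $m>0$. If $f$ were surjective in $\cB$, its kernel would have $\theta=0$ and rank $m>0$, which is impossible. By Proposition \ref{prop-HR}, $f$ is injective. Its cokernel $Z\in\cB$ has $\theta(Z)=0$. Therefore $M=H^{-1}(Z)$ defines a $\mu$-semistable sheaf $E$ of rank $m$ and slope $\mu$, and
$$mp\preceq mp+[H^0(Z)]=[M]\preceq[\Gamma_*E]\preceq mp.$$
Thus $Z=\Gamma_*E[1]$ and $h^0(E)=m\,\Phi(\mu)$.

Let $G_1,\ldots,G_k$ be the torsion-free $\mu$-stable factors of a Jordan-H\"older filtration of $E$. Their double duals are $\mu$-stable bundles of slope $\mu$, and
$$m\,\Phi(\mu)=h^0(E)\leq\sum_lh^0(G_l^{**})\leq\sum_lr(G_l)\,\Phi(\mu)=m\,\Phi(\mu).$$
So each $G_l^{**}$ attains the bound.
\end{proof}

When no ties have to be broken in the last round, the same computation classifies the extremal sheaves.

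\begin{proposition}\label{prop-equality}
Assume that $h_0(v_j)\neq r(v_j)\Phi(\mu)$ for all $j\neq i$ in the last round. Let $E$ be a nonzero torsion-free sheaf with $\mumax(E)\leq\mu$ and $h^0(E)=r(E)\Phi(\mu)$. Then for some $k\geq1$ there is an exact sequence in $\cB$
$$0\to A_i^{ka}\to A_{i+1}^{kb}\to\Gamma_*E[1]\to0.$$
\end{proposition}

\begin{proof}
Let $Z=\Gamma_*E[1]$, and apply $h_0$ to \eqref{eq-abel} with $y=p$. By \eqref{eq-diff} and the hypothesis, $\theta(Z)=0$ and $\theta(Z_{>j})=0$ for $j\neq i$. The objects of $\cB$ with $\theta=0$ are closed under subobjects and quotients, and no $A_j$ is among them. Hence $Z_j=0$ for $j\neq i,i+1$, and $Z_{i+1}=Z_{>i}\in\cB$ is a sum of copies of $A_{i+1}$. The kernel and cokernel of $Z_{i+1}\to Z$ are sums of copies of $A_i$. The cokernel is a quotient of $Z$, so it vanishes. The multiplicities follow from $\theta(Z)=0$.
\end{proof}

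\section{Examples}\label{sec-examples}

We end with some computations. Put $t_j=\binom{j+2}2s_d-s_{d-j}$.

\begin{example}
Let $\mu=\frac{33}{98}$. The values of $98\,\theta$ on $s_{-4},\ldots,s_0$ are
$$-425,\ -327,\ -229,\ -131,\ -33.$$
The first two rounds lead to $(\ldots,s_{-4},s_{-3},s_0,t_2,t_1)$. The third replaces $(s_{-3},s_0)$ by $(t_3,10t_3-s_0)$, on which $98\,\theta$ takes the values $-3$ and $3$. In the fourth round the largest candidate comes from $(s_{-4},t_3)$. Here $n=147$ and $(a,b)=(3,425)$, so the recursion stops with $\Phi(\mu)=\frac{4250}{3822}=\frac{2125}{1911}$. By Proposition \ref{prop-equality}, every extremal sheaf has a resolution
$$0\to\OO(-4)^{3k}\to\big(\OO^{10}/\OO(-3)\big)^{425k}\to E\to0.$$
\end{example}

\begin{proposition}\label{prop-family}
For integers $d\geq0$ and $m\geq d+3$,
$$\Phi\left(d+\frac2{m+3}\right)=\binom{d+2}2\,\frac{(m+1)(m+2)}{m(m+3)}.$$
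\end{proposition}

\begin{proof}
Put $x=\frac2{m+3}$ and $C=\binom{d+2}2$, so the claimed value is $y=C(1+x/m)$. Consider the linear function $\psi=h_0-yr-(C/m)\theta$. A candidate has $h_0\geq y$ if and only if it has $\psi\geq0$. We compute
$$\psi(s_d)=0,\qquad\psi(t_j)=C\left(1-\frac jm\right)-h^0(\OO(d-j)),\qquad\theta(t_j)=\frac{j(m-j)}{m+3}.$$
For $0<j<m$, the ratio $\psi(t_j)/(j(m-j))$ equals
$$\frac12-\frac{(m-d-1)(m-d-2)}{2m(m-j)}\quad\text{if }j\leq d+2,\qquad\frac{C}{mj}\quad\text{if }j\geq d+1.$$
So $\psi(t_j)/\theta(t_j)$ is positive and strictly decreasing in this range.

Suppose the sequence is $(\ldots,s_{d-j},s_d,t_{j-1},\ldots,t_1)$ with $1\leq j\leq m$. Any candidate from a pair $(t_{k+1},t_k)$ has $\psi<0$. The candidate from $(s_{d-j},s_d)$ has $\psi=x\psi(t_j)/j\geq0$, and it exceeds the candidates to its left by convexity of $k\mapsto h^0(\OO(k))$. So it is the largest, and $n=\binom{j+2}2$. If $j<m$, then $b>na$ and the pair is replaced by $(s_d,t_j)$. If $j=m$, then $(a,b)=(1,n)$ and the recursion stops with $\psi(p)=0$.
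\end{proof}

The extremal bundle here is the cokernel of $\OO(d-m)\to H^0(\OO(m))^*\otimes\OO(d)$. It is a twisted dual syzygy bundle, whose semistability is due to Flenner \cite{Flenner}. These examples show that rounding our bound down does not always give the maximum in a prescribed rank.

\begin{proposition}\label{prop-floor}
We have $\lfloor6\,\Phi(\frac{19}6)\rfloor=61$, but every $\mu$-semistable sheaf $E$ of rank $6$ and slope $\frac{19}6$ has $h^0(E)\leq60$.
\end{proposition}

\begin{proof}
Proposition \ref{prop-family} with $(d,m)=(3,9)$ gives $\Phi(\frac{19}6)=\frac{275}{27}$. By \cite[Theorem 4.1]{CHR}, a $\mu$-semistable sheaf of nonnegative slope with $h^0>\beta_{r,\mu}-\alpha$ has $h^1=0$. Here $\beta_{r,\mu}-\alpha=60$, so $h^0(E)>60$ would force $\chi(E)>60$. However, Riemann-Roch gives $\chi(E)=60+\chi(E,\OO(3))$. The groups $\Hom(E,\OO(3))$ and $\Ext^2(E,\OO(3))\cong H^0(E(-6))^*$ vanish by semistability, so $\chi(E)\leq60$.
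\end{proof}

\end{document}
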